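# The Foscolo–Haskins–Nordström G₂-metrics from a planar comparison principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foscolo, Haskins and Nordström constructed infinitely many 1-parameter families of cohomogeneity one G₂-metrics. In each family a single asymptotically conical (AC) metric separates complete asymptotically locally conical (ALC) metrics from incomplete ones. We give a short and elementary proof of their theorem. When the length of the orbits of the circle symmetry is taken as an unknown, the equations become a planar system with an order-preserving flow. Comparison with one explicit solution then determines the behaviour of the others. The proof also gives explicit bounds for the parameter of the AC metric.

## 1. Introduction

Symmetry reduction has been a principal source of complete G₂-metrics since Bryant and Salamon found three AC examples in 1989 [BS]. Under a cohomogeneity one symmetry the holonomy condition becomes a system of ODEs, and the problem is to decide which local solutions are complete. For principal orbits covered by $S^3\times S^3$, one explicit ALC solution was found in [BGGG]. Numerical work, including [Br, CGLP], pointed to whole families of them, now called $\mathbb B_7$, $\mathbb C_7$ and $\mathbb D_7$. Bogoyavlenskaya [Bo] established the first. Foscolo, Haskins and Nordström [FHN] established the other two and showed that $\mathbb C_7$ is one of infinitely many families, each containing a new AC metric. We reprove this last result.

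### Main results

Let $G=SU(2)\times SU(2)$. Fix a left-invariant coframe $e_i,e_i'$ with $de_i=-e_j\wedge e_k$ and $de_i'=-e_j'\wedge e_k'$ for cyclic $(ijk)$. Let $E_i,E_i'$ be the dual frame, and write $\exp(2\phi E_3+2\phi' E_3')=(e^{i\phi},e^{i\phi'})$.

For coprime positive integers $m,n$, let the circle $K=\{(e^{in\phi},e^{-im\phi})\}$ act on $\mathbb C$ by $e^{2i(m+n)\phi}$, and set
$$M_{m,n}=G\times_K\mathbb C .$$
This 7-manifold is simply connected. Its singular orbit is $G/K$ and its principal orbits are $G/K_0$, where $K_0\cong\mathbb Z_{2(m+n)}$. The vector field $E_3+E_3'$ generates a further $U(1)$-action. We consider the $G\times U(1)$-invariant closed 3-forms
$$\varphi=p\,e_{123}+q\,e'_{123}+d\big(a\,(e_1\wedge e_1'+e_2\wedge e_2')+b\,e_3\wedge e_3'\big),\tag{1.1}$$
where $p,q$ are constants and $a,b$ are increasing functions of the arc length $t$ normal to the orbits.

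**Theorem A** ([FHN, Theorem 7.1], which contains Theorems C and D there). *Let $r_0>0$, $p=-m^2r_0^3$ and $q=n^2r_0^3$. For each $\beta>0$ there is a unique torsion-free G₂-structure $\varphi_\beta$ of the form (1.1), smooth near the singular orbit $\{t=0\}$ of $M_{m,n}$, with*
$$a=r_0^2\beta t+O(t^3),\qquad b=mnr_0^3+O(t^2).$$
*There is a number $\beta_{\rm ac}>0$ with the following properties.*

1. *For $\beta>\beta_{\rm ac}$, $\varphi_\beta$ extends to a complete torsion-free ALC G₂-structure on $M_{m,n}$, asymptotic to a circle bundle over a $\mathbb Z_2$-quotient of the conifold.*
2. *For $\beta=\beta_{\rm ac}$, it extends to a complete torsion-free AC G₂-structure on $M_{m,n}$, asymptotic with rate $-3$ to the cone over the homogeneous nearly Kähler manifold $(S^3\times S^3)/\mathbb Z_{2(m+n)}$.*
3. *For $\beta<\beta_{\rm ac}$, it has no complete torsion-free extension, invariant or not.*

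The asymptotics hold with all derivatives and are stated precisely in Proposition 4.7. The proof also gives the bounds
$$(mn)^{3/2}(m+n)<\beta_{\rm ac}^3<(mn)^{1/2}(m+n)^3.\tag{1.2}$$

The same forward analysis yields the other existence theorems of [FHN].

**Theorem B** ([FHN, Theorems A and B]).

1. *There is a family $\varphi^c$, $c\in\mathbb R$, of torsion-free G₂-structures (1.1) with a conical singularity modelled on the nearly Kähler cone over $S^3\times S^3$. The structure $\varphi^0$ is the cone. Those with $c>0$ agree up to scale and have a complete ALC end. Those with $c<0$ are forward incomplete.*
2. *For each of $(p,q)=(1,-1)$ and $(-1,0)$ there is a 1-parameter family of complete ALC G₂-metrics (1.1) on $S^3\times\mathbb R^4$. These are the families $\mathbb B_7$ and $\mathbb D_7$.*

We do not revisit the separate classification result [FHN, Theorem E].

### Comparison with earlier proofs

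The proof in [FHN] first constructs AC ends as generalised power series, overcoming a resonance. It continues these ends backwards and shows that one of them closes smoothly on the singular orbit. The ALC and incomplete cases then use a mean curvature criterion, estimates for a family of auxiliary ratios, and centre manifold theory.

None of these steps is needed here. We use $b$ as the independent variable and $z=|E_3+E_3'|^{-3}$ as the second unknown. The equations become
$$\frac{da}{db}=\frac{zP}{\sqrt{a^2-h^2}},\qquad \frac{d\log z}{db}=-\frac{3hh'}{a^2-h^2},$$
for explicit positive increasing functions $P(b)$ and $h(b)$. The first right-hand side increases with $z$, and the second increases with $a$. This one observation gives the invariant regions, the ordering of the family and the uniqueness of the AC metric. The coordinate $b$ also makes smoothness at the singular orbit a direct calculation.

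Several ingredients come from earlier work. The ansatz (1.1) and its ODE are due to Brandhuber [Br]. Comparison of two solutions, and invariant regions on either side of $a=b$, appear for the second-order equation in [FHN, §§6–7]. Lehmann [L] obtained AC Spin(7)-metrics as the solutions lying between two open sets of parameters, and Chi [Ch] did so for further families. We follow that shooting scheme. Lemma 2.8 is an instance of the Kamke–Müller principle for cooperative systems [Sm], and Lemma 3.1 is a classical result of Briot–Bouquet type. We prove both. The contribution of this paper is the planar system and the short global analysis it permits.

### Plan of the paper

Section 2 derives the planar system and its comparison principle. Section 3 constructs $\varphi_\beta$ near the singular orbit. Section 4 describes three types of forward behaviour, and Section 5 proves Theorem A by shooting. Section 6, which is not needed for Theorem A, proves Theorem B.

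## 2. Invariant G₂-structures and a planar ODE system

In this section we recall the torsion-free equations on the principal orbits and put them in order-preserving form.

### 2.1. The torsion-free equations

Set
$$P=(b-p)(b+q),\qquad Q=b^2+pq,\qquad F=4a^2P-Q^2,$$
$$\psi=e_3-e_3',\qquad \theta_0=\tfrac12(e_3+e_3'),\qquad \theta=\theta_0-\frac{(p+q)b}{2P}\,\psi .$$
A dot denotes $d/dt$. We quote the standard reduction of Hitchin's flow [H] for the ansatz (1.1); see [Br], [SH, Chapter 5] and [MS]. Our normalisation is that of [FHN].

**Proposition 2.1.** *Suppose that $a,\ b-p,\ b+q,\ \dot a,\ \dot b$ and $F$ are positive. Then (1.1) is a G₂-structure. It is torsion-free, with $t$ as arc length, if and only if*
$$2\dot a^2\dot b=\sqrt F,\qquad \frac{d}{dt}(\dot a^2)=\frac{F_b}{2\sqrt F},\qquad \frac d{dt}(\dot a\dot b)=\frac{F_a}{4\sqrt F}.\tag{2.2}$$
*Its metric is then*
$$g=dt^2+\frac{P}{\dot a^2}\,\theta^2+\frac{F}{4P\dot a^2}\,\psi^2+\frac{2\dot a}{\sqrt F}\sum_{i=1,2}\Big(a(b-p)\,e_i^2+a(b+q)\,e_i'^2-Q\,e_ie_i'\Big).\tag{2.3}$$

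The third equation in (2.2) follows from the first two, because $\frac d{dt}(2\dot a^2\dot b)=2\dot a\frac d{dt}(\dot a\dot b)+\dot b\frac d{dt}(\dot a^2)$.

### 2.2. The planar system

From now on a prime on a function denotes $d/db$. Put
$$h=\frac{Q}{2\sqrt P},\qquad y=\sqrt{a^2-h^2},\qquad z=\frac{\dot a^3}{P^{3/2}} .$$
Then $F=4Py^2$. By (2.3), the Killing field $E_3+E_3'$ has length $z^{-1/3}$.

The first equation in (2.2) says $\dot a^2\dot b=y\sqrt P$. Given this, the second says $(\log\dot a^2)'=F_b/F=P'/P-2hh'/y^2$. Thus (2.2) is equivalent to
$$\boxed{\ a'=\frac{zP}{y},\qquad (\log z)'=-\frac{3hh'}{y^2}\ }\tag{2.4}$$
together with the formula that recovers the arc length,
$$dt=z^{-1/3}P^{-1/2}\,da.\tag{2.5}$$

We study (2.4) in the domain $\{b>b_0,\ a>h,\ z>0\}$, where $b_0\ge0$ is such that
$$b-p>0,\qquad b+q>0,\qquad 0<h<b,\qquad h'>0\qquad\text{for all } b>b_0.\tag{2.6}$$
Along any solution $a$ increases and $z$ decreases. Near $b=\infty$, the functions $P/b^2$, $h/b$ and $h'$ are analytic in $1/b$, with limits $1$, $\frac12$ and $\frac12$.

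There is an explicit *diagonal solution*
$$a=b,\qquad z=z_\Delta:=\frac{y_\Delta}{P},\qquad\text{where } y_\Delta=\sqrt{b^2-h^2}.$$
Indeed, the second equation in (2.4) reduces to $(Ph^2)'=b(bP'-P)$, and both sides equal $bQ$. We measure other solutions against this one by setting $\mu=z/z_\Delta$. Then
$$a'=\mu\,\frac{y_\Delta}{y},\qquad (\log\mu)'=3hh'\Big(\frac1{y_\Delta^2}-\frac1{y^2}\Big).\tag{2.7}$$
Note that $y_\Delta\sim\frac{\sqrt3}{2}b$ and $z_\Delta\sim\frac{\sqrt3}{2b}$ as $b\to\infty$.

### 2.3. The comparison principle

**Lemma 2.8.** *Suppose that two solutions of (2.4) satisfy $a_1<a_2$ and $z_1<z_2$ at some point. From then on, while both exist, $a_1<a_2$ and $z_2/z_1$ is strictly increasing.*

*Proof.* While $a_1<a_2$ we have $y_1<y_2$, so $z_2/z_1$ is strictly increasing. At a first zero of $a_2-a_1$ we would have $a_2'/a_1'=z_2/z_1>1$. This is impossible, since $a_2-a_1$ is positive just before that point. ∎

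## 3. Local solutions near the singular orbit

Here we construct $\varphi_\beta$. By scaling we take $r_0=1$, so that $p=-m^2$ and $q=n^2$. Set
$$b_0=mn,\qquad x=b-b_0,\qquad P_0=P(b_0)=mn(m+n)^2.$$
For $x>0$ we have
$$P\ge(b+b_0)^2,\qquad 0<h\le x/2,\qquad 0<h'\le1.\tag{3.0}$$
The first inequality is $m^2+n^2\geq 2mn$, and it gives the second because $Q=x(b+b_0)$. For the third, note that $Q'/Q>1/b>P'/(2P)$ and $h'\le Q'/(2\sqrt P)\le1$. In particular (2.6) holds.

### 3.1. A singular initial value problem

**Lemma 3.1.** *Let $k>0$, and let $\Psi_1,\Psi_2$ be real analytic near $(0,0,Z_0)$. The system*
$$xW'=-kW+x\Psi_1(x,W,Z),\qquad Z'=\Psi_2(x,W,Z)$$
*has, for small $x\geq0$, a unique continuous solution with $(W,Z)(0)=(0,Z_0)$. It is analytic at $x=0$ and depends continuously on $Z_0$.*

*Proof.* The problem is equivalent to
$$W(x)=x\int_0^1s^k\,\Psi_1\,ds,\qquad Z(x)=Z_0+x\int_0^1\Psi_2\,ds,$$
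with the $\Psi_i$ evaluated at $(sx,W(sx),Z(sx))$. For small $\delta$, locally uniformly in $Z_0$, the right-hand sides define a contraction of a sup-norm ball about $(0,Z_0)$. This holds both for continuous functions on $[0,\delta]$ and for holomorphic functions on $|x|<\delta$. ∎

### 3.2. Smooth closure

**Proposition 3.2.** *For each $z_0>0$ there is a solution of (2.4) for small $x>0$ such that $z$ and $U=a^2/x$ are analytic at $x=0$, with $z(0)=z_0$ and $U(0)=2P_0z_0$. It depends continuously on $z_0$. It defines the structure $\varphi_\beta$ of Theorem A, where $\beta^3=P_0^{3/2}z_0$.*

*Proof.* Write $h=xH(x)$, with $H$ analytic. Then (2.4) reads
$$(xU)'=\frac{2zP}{\sqrt{1-xH^2/U}},\qquad z'=-\frac{3zHh'}{U-xH^2}.$$
Lemma 3.1 applies with $k=1$, $W=U-2P_0z$ and $Z=z$.

By (2.5), $t$ is an odd analytic function of $\sqrt x$ with positive derivative at $0$. Moreover $\dot a\to z_0^{1/3}P_0^{1/2}=\beta$. Hence $a=\beta t+O(t^3)$ and $b=mn+O(t^2)$. Conversely, a smooth solution with these expansions has $z\to z_0$ and $h/a\to0$, and therefore $U\to2P_0z_0$. The uniqueness in Lemma 3.1 shows that it is the solution just found.

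It remains to check that $\varphi$ is smooth and positive at the singular orbit. Set
$$\sigma=(e_1-ie_2)\wedge(e_1'+ie_2'),\qquad \zeta=me_3+ne_3'.$$
Expanding $mn\,d(e_3\wedge e_3')$ in (1.1) gives
$$\varphi=\zeta\wedge(ne_{12}'-me_{12})+d\big(a\operatorname{Re}\sigma+x\,e_3\wedge e_3'\big).$$

Write the fibre coordinate of $M_{m,n}$ as $w=\sqrt x\,e^{i\vartheta}$. We pull $\varphi$ back along the submersion $G\times\mathbb C\to M_{m,n}$. Away from $w=0$, this map is
$$(u,w)\mapsto\Big(x,\ u\exp\big(\tfrac{\vartheta}{m+n}(nE_3-mE_3')\big)K_0\Big).$$
The pull-back therefore fixes $\zeta$, $e_{12}$ and $e_{12}'$, and sends
$$\sigma\mapsto e^{i\vartheta}\sigma,\qquad e_3\wedge e_3'\mapsto e_3\wedge e_3'+\tfrac1{m+n}\,d\vartheta\wedge\zeta .$$
So $\varphi$ pulls back to
$$\zeta\wedge(ne_{12}'-me_{12})+d\Big(\sqrt{U(|w|^2)}\operatorname{Re}(w\sigma)+|w|^2e_3\wedge e_3'+\tfrac1{m+n}\operatorname{Im}(\bar w\,dw)\wedge\zeta\Big),$$
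which is smooth. At $w=0$ it equals
$$\zeta\wedge\Big(\tfrac{i}{m+n}\,dw\wedge d\bar w-me_{12}+ne_{12}'\Big)+\sqrt{U(0)}\,\operatorname{Re}(dw\wedge\sigma).$$
Take $dw$, $e_1-ie_2$ and $e_1'+ie_2'$ as $(1,0)$-forms. The bracket is then a positive $(1,1)$-form, and $dw\wedge\sigma$ is a complex volume form. After rescaling $\zeta$, this is the standard G₂-form on $\mathbb R\oplus\mathbb C^3$. Torsion-freeness extends to $w=0$ by continuity. ∎

## 4. Forward behaviour of solutions

Throughout this section $(p,q,b_0)$ is any triple satisfying (2.6), and solutions are maximally extended in the forward direction. We write $f=O_\infty(s^\gamma)$ if $(s\,d/ds)^kf=O(s^\gamma)$ for every $k\ge0$. The letter $c$ denotes positive constants that may change from line to line.

**Definition 4.1.** A solution is

- *supercritical* if $a>b$ and $\mu>1$ at some point;
- *subcritical* if $a<b$ and $\mu<1$ at some point;
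- *critical* if $a<b$ and $\mu>1$ at every point.

By Lemma 2.8, applied with the diagonal solution, each of the first two conditions persists once it holds, and $|\log\mu|$ then increases. The three types are therefore mutually exclusive.

### 4.1. Two lemmas

**Lemma 4.2.** *If a solution ends at a finite value $b_*$, then $z\to0$ and $t$ has a finite limit as $b\to b_*$. In particular, supercritical and critical solutions exist for all large $b$.*

*Proof.* Let $h_*=h(b_*)$. The derivative $a'$ is bounded wherever $a\ge h_*+1$, so $a$ increases to a finite limit $a_*\geq h_*$. If $a_*>h_*$, then $\log z$ also converges and the solution continues past $b_*$. Hence $a_*=h_*$, and so $y^2\le h_*^2-h^2$. This gives
$$(\log z)'\le\tfrac32\big(\log(h_*^2-h^2)\big)',$$
and thus $z\to0$. Dividing one equation in (2.4) by the other gives
$$\frac{dz}{da}=-\frac{3hh'}{Py}.\tag{4.3}$$
By (2.5), $dt$ is therefore a bounded multiple of $z^{-1/3}dz$ near $b_*$, and this is integrable.

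Finally, a supercritical or critical solution eventually has $z>z_\Delta$, so $z$ cannot tend to $0$ at a finite $b_*$. ∎

**Lemma 4.4.** *Suppose that a solution exists for all large $b$. If it is supercritical then eventually $\mu\ge b^{c}$. If it is subcritical then eventually $\mu\le b^{-c}$.*

*Proof.* Use the upper sign in the first case and the lower sign in the second. Eventually $\pm(a-b)>0$, and $\pm\log\mu$ is bounded below by a positive constant. We have
$$a'=\mu\,\frac{y_\Delta}{y},\qquad \frac{y^2}{y_\Delta^2}=1+\frac{a^2-b^2}{y_\Delta^2},\qquad y_\Delta^2\sim\tfrac34b^2 .$$
So there is $\epsilon>0$ such that, for large $b$,
$$|a-b|\le\epsilon b\quad\Longrightarrow\quad\pm(a'-1)\ge2\epsilon .$$
The function $|a-b|-\epsilon b$ thus has derivative at least $\epsilon$ wherever it is nonpositive. It is therefore eventually positive.

It follows that $\pm(y_\Delta^{-2}-y^{-2})\ge cb^{-2}$ for large $b$. Since $hh'\sim b/4$, equation (2.7) gives $\pm(\log\mu)'\ge c/b$. Integration proves the claim. ∎

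### 4.2. Incomplete solutions

**Proposition 4.5.** *A subcritical solution ends at a finite $b_*$. No nonempty open subset of the resulting G₂-manifold embeds isometrically in a complete Ricci-flat 7-manifold.*

*Proof.* Suppose that the solution exists for all large $b$. Eventually $y<a<b$ and $a>h>b/3$, so (4.3) gives $-dz/da\ge c/a^2$. Integrating from $a$ to $\infty$, and using $z>0$, we obtain $z\ge c/a\ge c/b$. Thus $\mu$ is bounded below, contradicting Lemma 4.4.

By Lemma 4.2, the length $z^{-1/3}$ of the Killing field $E_3+E_3'$ now blows up at a finite time $t_*$. This field restricts to a Jacobi field along each normal geodesic.

Suppose that an open subset embeds in a complete Ricci-flat 7-manifold $N$. Einstein metrics are real analytic in harmonic coordinates [DK]. A normal geodesic segment and its Jacobi field therefore extend in $N$ to all $t\in\mathbb R$, and the squared length of the field is analytic on $\mathbb R$. It agrees with the analytic function $z^{-2/3}$ on an interval, and hence up to $t_*$. This contradicts the blow-up. ∎

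### 4.3. ALC and AC asymptotics

**Proposition 4.6.** *As $b\to\infty$:*

1. *a supercritical solution has $z=z_\infty+O_\infty(b^{-1})$ and $a^2/b^3=\frac23z_\infty+O_\infty(b^{-1})$ for some $z_\infty>0$;*
2. *a critical solution has $a/b=1+O_\infty(b^{-1})$ and $\mu=1+O_\infty(b^{-1})$.*

*Proof.* We first prove the estimates without derivatives.

(1) By Lemma 4.4, for large $b$,
$$(a^2)'=2\mu y_\Delta\,\frac ay\ge b^{1+c}.$$
Hence $a^2\ge cb^{2+c}$. Then $(\log z)'=O(b^{-1-c})$ is integrable, so $z\to z_\infty>0$. Also $a/y\to1$, so $(a^2)'=2zPa/y\sim2z_\infty b^2$ and $a^2\sim\frac23z_\infty b^3$.

This improves the previous bounds to $(\log z)'=O(b^{-2})$ and $a/y=1+O(b^{-1})$. Therefore $z=z_\infty+O(b^{-1})$ and $(a^2)'=2z_\infty b^2+O(b)$, as required.

(2) Since $y<y_\Delta$ and $\mu>1$, we have $a'>1$. Thus $b-a$ is positive and decreasing, and so it is bounded. Now (2.7) gives $(\log\mu)'=O(b^{-2})$, so $\mu=\mu_\infty+O(b^{-1})$. It also gives $a'\to\mu_\infty$. As $b-a$ is bounded, $\mu_\infty=1$.

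For the derivatives, take $X=(1/b,\,a^2/b^3,\,z)$ in case (1) and $X=(1/b,\,a/b,\,\mu)$ in case (2). By (2.4) and (2.7), $X$ solves an autonomous system $bX'=\Phi(X)$. The map $\Phi$ is smooth near the limit $X_\infty$ and vanishes there. By induction, $(b\,d/db)^kX$ is a smooth function of $X$ vanishing at $X_\infty$, for every $k\ge1$. It is therefore $O(|X-X_\infty|)=O(b^{-1})$. ∎

We now express these estimates geometrically. Let $\varphi_C$ be the form (1.1) with $p=q=0$ and $a=b=\frac{\sqrt3}{54}t^3$. This is the G₂-cone over the homogeneous nearly Kähler structure on $S^3\times S^3$. For $\ell>0$ set
$$g_\ell=dt^2+t^2\Big(\tfrac19\psi^2+\tfrac16\sum_{i=1,2}(e_i^2+e_i'^2)\Big)+\ell^2\theta_0^2 .$$
The first two terms form the Calabi–Yau metric of the conifold, so $g_\ell$ is the ALC model.

**Proposition 4.7.** *Supercritical and critical solutions are forward complete. After a translation of $t$, the following hold for all $k\geq0$, with norms and connections taken from the models.*

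1. *For a supercritical solution, with $\ell=z_\infty^{-1/3}$,*
$$a=\tfrac1{18}t^3\big(1+O_\infty(t^{-2})\big),\qquad b=\tfrac\ell6t^2\big(1+O_\infty(t^{-2})\big),\qquad|\nabla^k(g-g_\ell)|=O(t^{-1-k}).$$
2. *For a critical solution,*
$$a,\ b=\tfrac{\sqrt3}{54}t^3+O_\infty(1),\qquad |\nabla^k(\varphi-\varphi_C)|=O(t^{-3-k}).$$

*Proof.* Define $r$ by $b=\frac\ell6r^2$ in case (1) and by $b=\frac{\sqrt3}{54}r^3$ in case (2). Proposition 4.6 gives
$$a=\tfrac1{18}r^3\big(1+O_\infty(r^{-2})\big)\ \text{ in case (1)},\qquad z=27r^{-3}\big(1+O_\infty(r^{-3})\big)\ \text{ in case (2)}.$$
By (2.5), $dt/dr$ is $1+O_\infty(r^{-2})$ in case (1) and $1+O_\infty(r^{-3})$ in case (2). Integration gives $t\to\infty$ and the expansions of $a$ and $b$. In case (2), the estimate for $\varphi-\varphi_C$ is then read off from (1.1).

In case (1), substitute the expansions in (2.3). The diagonal coefficients agree with those of $g_\ell$ up to factors $1+O_\infty(t^{-2})$. The coefficient of $\sum e_ie_i'$ is $O_\infty(t)$, and $\theta-\theta_0=O_\infty(t^{-2})\psi$. Apart from $dt$ and $\theta_0$, the tensors occurring are pulled back from the link of the conifold, and so is the curvature $d\theta_0$. Each covariant derivative therefore gains a factor $t^{-1}$, which proves the estimate. ∎

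## 5. Existence and uniqueness of the AC metric

We now prove Theorem A. Consider the solutions of Proposition 3.2, parametrised by $z_0\in(0,\infty)$. As $x\to0$ they satisfy $a\to0$ and $\mu\to(m+n)^2z_0$.

**Step 1: every solution is of one of the three types.** Initially $a<b$, and $\mu$ strictly decreases while this holds. So the solution is subcritical if $z_0\le(m+n)^{-2}$.

Otherwise it starts in the region $\{a<b,\ \mu>1\}$. If it stays there, it is critical. If not, consider its first point on the boundary of the region. This point is not $a=b$, $\mu=1$, since only the diagonal solution passes through such a point. There are two remaining cases.

- If $a=b$ and $\mu>1$, then $a'>1$ and the solution is supercritical.
- If $a<b$ and $\mu=1$, then $\mu'<0$ and the solution is subcritical.

In particular, any solution that reaches $a=b$ is supercritical.

**Step 2: the solution is supercritical if $z_0\ge1/b_0$.** As long as $x\le b_0$ and $z\ge1/(2b_0)$, the inequalities (3.0) give
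$$(a^2)'\ge2zP\ge4b_0,\qquad a^2\ge4b_0x,\qquad y^2\ge3b_0x,\qquad(\log z)'\ge-\frac1{2b_0}.$$
Hence $z\ge e^{-1/2}/b_0>1/(2b_0)$. By continuity and Lemma 4.2, these inequalities persist up to $x=b_0$. There $a\ge2b_0=b$, so Step 1 applies.

**Step 3: exactly one solution is critical.** By continuous dependence on $z_0$, the supercritical and subcritical parameters form open subsets of $(0,\infty)$. These sets are disjoint and nonempty. Since $(0,\infty)$ is connected, some parameter $z_{\rm ac}$ is critical.

Suppose that $z_0<\tilde z_0$ are both critical. Proposition 3.2 gives $a<\tilde a$ and $z<\tilde z$ for small $x>0$. By Lemma 2.8, the ratio $\tilde\mu/\mu=\tilde z/z$ exceeds $1$ and is increasing. But it tends to $1$ by Proposition 4.6, a contradiction.

**Conclusion.** Each of the intervals $(0,z_{\rm ac})$ and $(z_{\rm ac},\infty)$ is covered by the two disjoint open sets, so it lies in one of them. By Steps 1 and 2, the first interval is subcritical, the second is supercritical, and
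$$(m+n)^{-2}<z_{\rm ac}<(mn)^{-1}.$$
Setting $\beta_{\rm ac}^3=P_0^{3/2}z_{\rm ac}$ gives (1.2).

Part (3) of the theorem follows from Proposition 4.5, since torsion-free G₂-structures are Ricci-flat. For $\beta\ge\beta_{\rm ac}$ the solution exists for all $b>b_0$, so it defines $\varphi_\beta$ on all of $M_{m,n}$. Proposition 4.7 shows that $\varphi_\beta$ is complete and has the stated asymptotics.

Finally we identify the models. The link of the AC model is $G/K_0$. In the ALC model, the circle orbits fibre $G/K_0$ over $G/(K_0\cdot\Delta U(1))$, where $\Delta U(1)$ is the diagonal circle. We have $K_0\cdot\Delta U(1)=\{(e^{i\phi},\pm e^{i\phi})\}$, so this base is a $\mathbb Z_2$-quotient of the conifold link $G/\Delta U(1)$. This proves parts (1) and (2). ∎

## 6. The conically singular, $\mathbb D_7$ and $\mathbb B_7$ families

In this section we prove Theorem B. In each case (2.6) is immediate. By Propositions 4.5 and 4.7, it suffices to construct the local solutions and determine their type. Write $\rho=a/b$.

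**The conically singular family.** Take $p=q=b_0=0$, so that $h=b/2$. Then (2.7) is autonomous in $\log b$:
$$b\rho'=\mu\sqrt{\frac3{4\rho^2-1}}-\rho,\qquad b(\log\mu)'=1-\frac3{4\rho^2-1}.$$
The fixed point $(1,1)$ is the cone $\varphi_C$. The linearisation there is $\begin{pmatrix}-7/3&1\\8/3&0\end{pmatrix}$. This is a saddle, with positive eigenvalue $\lambda=(\sqrt{145}-7)/6$ and corresponding eigenvector $(1,\lambda+\frac73)$.

The unstable curve consists of solutions with $\rho=1+cb^\lambda+o(b^\lambda)$ as $b\to0$, where now $c\in\mathbb R$. Derivatives are estimated as in Proposition 4.6, so these solutions are conically singular with rate $3\lambda$. They are supercritical for $c>0$ and subcritical for $c<0$. Rescaling translates $\log b$, so only the sign of $c$ matters up to scale.

**The family $\mathbb D_7$.** Take $(p,q)=(-1,0)$ and $b_0=0$, so that $h^2=b^3/(4b+4)$. By (2.7), Lemma 3.1 applies with $x=b$, $k=2$, $W=\rho^2-\mu$ and $Z=\mu$. It gives analytic solutions with $\mu(0)=\rho(0)^2$ for every $\rho(0)>0$. These are supercritical when $\rho(0)>1$.

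Regard the second factor of $G$ as the unit sphere in $\mathbb H$, and put $b=|w|^2$ for $w\in\mathbb H$. The forms $|w|^2e_i'$ are smooth on $\mathbb H$, so $\varphi$ is smooth on $S^3\times\mathbb H$. At $w=0$ it is
$$-e_{123}-\rho(0)(e_1\wedge\omega_1+e_2\wedge\omega_2)-e_3\wedge\omega_3,\qquad \omega_i=4(dw_{0i}-dw_{jk}).$$
After rescaling the coframe, this is the standard G₂-form.

**The family $\mathbb B_7$.** Take $(p,q)=(1,-1)$, $b_0=1$ and $x=b-1$. Then $h=1+x/2$ and $y_\Delta^2=x(1+\frac34x)$. With $a=b+x^2A$ and $\mu=1+xB$, system (2.7) becomes
$$xA'=B-3A+x(\cdots),\qquad xB'=3A-B+x(\cdots),$$
where the brackets are analytic in $(x,A,B)$. Lemma 3.1 applies with $k=4$, $W=B-3A$ and $Z=A+B$. It gives analytic solutions with $B(0)=3A(0)$, and these are supercritical when $A(0)>0$.

The diagonal solution is the Bryant–Salamon structure $\varphi_{\rm BS}$ [BS]. It is smooth on $S^3\times\mathbb H$ in the coordinates $v=u_1u_2^{-1}$ and $w=\sqrt x\,u_1$, where $(u_1,u_2)\in G$. The forms $|w|^2e_i$ and $|w|^2(e_i-e_i')$ are constant multiples of the imaginary components of $\bar w\,dw$ and $\bar w\,dv\,v^{-1}w$ respectively. Hence $|w|^4e_i\wedge e_i'$ is smooth and vanishes to third order at $w=0$. It follows that
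$$\varphi=\varphi_{\rm BS}+d\big(A(|w|^2)\,|w|^4(e_1\wedge e_1'+e_2\wedge e_2')\big)$$
is smooth and agrees with $\varphi_{\rm BS}$ along $w=0$, so it is positive there. This completes the proof of Theorem B. ∎
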